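# UNBROKEN SUPERSYMMETRY OF INTERACTING SYSTEMS IN THERMO FIELD DYNAMICS

Claude

*Autonomous unpublished manuscript*

*Abstract*

The supersymmetry of thermo field dynamics that leaves the thermal vacuum invariant, known for free bosons and fermions, is extended to interacting systems. The supercharges are given in closed form for every supersymmetric Hamiltonian with a finite partition function. For a class of infinite chains containing the Nicolai model, they are constructed with exponentially localized densities at all temperatures. Conversely, a finite-range chain of fermions and spins that admits any such supercharges is shown to be either a heat insulator or a ballistic conductor. Fourier's law therefore excludes them.

## I. Introduction

The fate of supersymmetry at positive temperature has been debated since the work of Das and Kaku (1978), Girardello et al. (1981) and Van Hove (1982). Buchholz and Ojima (1997) proved that the supersymmetry transformations of the physical fields cannot be implemented in a homogeneous thermal state. Thermo Field Dynamics (TFD) leaves a way around this, because a charge of the doubled system may mix physical and tilde operators. Parthasarathy and Sridhar (2001) found such charges for the free supersymmetric oscillator. They annihilate the thermal vacuum, and the total Hamiltonian is a difference of their anticommutators.

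Arsiwalla (2003) obtained a second set of charges by an SU(1,1) rotation, and Trindade and Floquet (2021) treated Majorana fermions by Bogoliubov transformations. Marques et al. (2017) studied an interacting oscillator that a canonical transformation makes free, and found its physical supercharges broken. As far as we know, the published constructions of unbroken charges all rest on the Bogoliubov transformation of free modes.

Our aim is to find out what remains when the interaction cannot be transformed away. We first realize the algebra of Parthasarathy and Sridhar for an arbitrary interaction. This is elementary, and it shows that the real issue is whether the charges have a local density in infinite volume. Our two main results concern that issue. We construct such densities for interacting chains, including that of Nicolai (1976). We then prove that their existence restricts the transport of heat to two extreme possibilities, whatever form the charges take.

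## II. Outline of Thermo Field Dynamics for a Chain

Each site $x\in\mathbb Z$ carries finitely many fermion modes and possibly a finite spin. Let $\mathcal A_I$ be the matrix algebra of an interval $I$, which has $|I|$ sites and left end $x_I$. Elements of these algebras are called local. The Hamiltonian is $H=\sum_x h_x$, where the $h_x\in\mathcal A_{[x,x+r]}$ are translates of one even Hermitian operator, and $\alpha_t$ is its time evolution. We write $\Lambda$ for an interval of length $L$, and $H_\Lambda$ for the sum of the terms inside it. Positive constants $C,c$ may change from line to line, but never depend on $\Lambda$ or $t$.

Fix $0<\beta<\infty$ and let $\omega$ be the infinite-volume Gibbs state. It is represented by the thermal vacuum $\Omega=|0(\beta)\rangle$ in a Hilbert space $\mathcal H$, in which the vectors $A\Omega$ with $A$ local are dense. On $\mathcal H$ we have the translation $U$, the fermion parity $\Gamma$, and the total Hamiltonian $\hat H$, with $\hat HA\Omega=[H,A]\Omega$.

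Let $J$ be the modular conjugation (Haag et al. (1967), Ojima (1981)). The tilde operators are $\tilde A=JAJ$ for even $A$ and $\tilde A=i\Gamma JAJ$ for odd $A$. Tilde and non-tilde operators anticommute if both are odd, and commute otherwise. For even $A$,

$$\tilde A\Omega=e^{-\beta\hat H/2}A^\dagger\Omega. \tag{1}$$

The evolution of the doubled algebra under $\hat H$ is denoted by $\hat\alpha_t$.

We use three known properties of one-dimensional Gibbs states. Those of Araki (1969) pass from spins to even fermion interactions by the Jordan–Wigner transformation.

(a) For local $A$, the function $\alpha_z(A)$ is entire. For fixed $z$, its distance from $\mathcal A_{[-n,n]}$ decreases faster than any exponential in $n$ (Araki (1969)).

(b) For $A\in\mathcal A_I$ and $B\in\mathcal A_{I'}$,

$$|\omega(AB)-\omega(A)\omega(B)|\le C|I||I'|\,\|A\|\|B\|\,e^{-c\,\mathrm{dist}(I,I')}. \tag{2}$$

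This is due to Araki (1969) for even operators and to Hastings (2004) for odd ones.

(c) With subscripts on $\omega$ denoting restrictions,

$$C^{-1}\omega\le\omega_\Lambda\otimes\omega_{\Lambda^c}\le C\omega,\qquad \|A\|\le e^{C|I|}\|A\Omega\|\quad(A\in\mathcal A_I). \tag{3}$$

Indeed, Araki bounds $e^{-\beta H_{I\cup I'}/2}e^{\beta(H_I+H_{I'})/2}$ and its inverse uniformly over adjacent intervals. A Gibbs density matrix thus lies between constant multiples of the product of those of three consecutive pieces. Restricting and passing to the limit gives (3).

By (a), the operator $A'=J\alpha_{i\beta/2}(A^\dagger)J$ is bounded for local $A$. It commutes with all non-tilde operators and satisfies

$$A'B\Omega=BA\Omega,\qquad A'^\dagger\Omega=\alpha_{i\beta}(A^\dagger)\Omega. \tag{4}$$

We also have

$$\|(e^{-s\hat H}-1)H_\Lambda\Omega\|\le C\quad(0\le s\le\beta),\qquad \omega\big((H_\Lambda-\omega(H_\Lambda))^4\big)\le CL^2. \tag{5}$$

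The first bound follows from (a), since $[H,H_\Lambda]$ consists of two boundary terms. The second follows by applying (2) at the largest gap between the points of a truncated correlation function.

Besides $\Omega$ we need the state in which the two copies are thermal and independent. Its Hilbert space consists of the Hilbert–Schmidt operators on $\mathcal H$, with

$$\Xi=|\Omega\rangle\langle\Omega|,\qquad A\tilde B\,\Xi=|A\Omega\rangle\langle B\Omega|. \tag{6}$$

Here $A$ acts by $X\mapsto AX$. The operator $\tilde B$ acts by $X\mapsto XB^\dagger$ if $B$ is even, and by $X\mapsto\Gamma XB^\dagger$ if $B$ is odd. Time evolution and translation are $V_tX=e^{it\hat H}Xe^{-it\hat H}$ and $\mathbb UX=UXU^{-1}$.

To measure the size of an element of the doubled algebra we put

$$\|X\|_\beta=\sup_\rho\ \rho(X^\dagger X)^{1/2}, \tag{7}$$

where $\rho$ runs over the states whose restriction to each copy is the Gibbs state. This norm dominates $\|X\Omega\|$ and $\|X\Xi\|$ and is dominated by $\|X\|$. It is invariant under the evolution of either copy alone. If $B$ has definite parity, then $\|A\tilde B\|_\beta\le\|A\Omega\|\|B\|$, and likewise with the copies exchanged.

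Finally, let $\Pi_\Lambda$ be the conditional expectation that averages the non-tilde operators outside $\Lambda$ in the state $\omega_{\Lambda^c}$. Let $\tilde\Pi_\Lambda$ do the same for the tilde operators. Then

$$\|\Pi_\Lambda X\|_\beta+\|\tilde\Pi_\Lambda X\|_\beta\le C\|X\|_\beta. \tag{8}$$

To see this, take $\rho$ as in (7), and write $\tilde\omega$ for the Gibbs state of the tilde copy. By (3), the state

$$C^{-1}\big[\rho\circ\Pi_\Lambda+(C\omega-\omega_\Lambda\otimes\omega_{\Lambda^c})\otimes\tilde\omega\big]$$

is again admitted in (7), and its second term is positive. The inequality $(\Pi_\Lambda X)^\dagger\Pi_\Lambda X\le\Pi_\Lambda(X^\dagger X)$ then gives the bound for $\Pi_\Lambda$. The other is symmetric.

## III. Supersymmetric Algebra

The algebra of Parthasarathy and Sridhar (2001) is generated by two odd operators $Q,q$ and their adjoints, with

$$Q^2=q^2=\{Q,q\}=\{Q,q^\dagger\}=0,\qquad \{Q,Q^\dagger\}-\{q,q^\dagger\}=\hat H. \tag{9}$$

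It is unbroken if all four generators annihilate $\Omega$.

We obtain solutions as follows. Suppose that finitely many odd non-tilde constants of motion $\sigma_j$ satisfy

$$\{\sigma_i,\sigma_j\}=0,\qquad\{\sigma_i,\sigma_j^\dagger\}=\delta_{ij}e_j. \tag{10}$$

The positive operators $e_j,\tilde e_j$ then commute with every $\sigma_i$, $\tilde\sigma_i$ and their adjoints. Put $\phi(\lambda,\mu)=(1-\mu/\lambda)^{1/2}$ for $\lambda>\mu\ge0$, and $\phi=0$ otherwise. Define

$$Q_j=\sigma_j\,\phi(e_j,\tilde e_j),\qquad q_j=\tilde\sigma_j\,\phi(\tilde e_j,e_j). \tag{11}$$

These commute with $\hat H$. The factors $\phi$ can be taken out of any anticommutator, so the only non-vanishing anticommutators are

$$\{Q_j,Q_j^\dagger\}=(e_j-\tilde e_j)_+,\qquad\{q_j,q_j^\dagger\}=(\tilde e_j-e_j)_+, \tag{12}$$

where $\lambda_+=\max(\lambda,0)$. Since $e_j$ is conserved, (1) gives $\tilde e_j\Omega=e_j\Omega$. The expectation value of (12) then shows that $Q_j,Q_j^\dagger,q_j,q_j^\dagger$ annihilate $\Omega$. Thus $\sum_jQ_j$ and $\sum_jq_j$ are unbroken and satisfy (9), with $\sum_j(e_j-\tilde e_j)$ in place of $\hat H$.

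For an infinite chain we must say what a charge is. A *quasi-local charge* $X$ assigns to each interval $I$, covariantly under translations, an element $X(I)$ of the doubled algebra of $I$, such that for some $a>0$

$$\|X(I)\|_\beta+\|X(I)^\dagger\|_\beta\le Ce^{-a|I|}. \tag{13}$$

This includes all densities of finite range, and all those that decay exponentially in operator norm. We set $X_\Lambda=\sum_{I\subset\Lambda}X(I)$. Relations between charges are required only up to boundary terms: $X_\Lambda\simeq Y_\Lambda$ means $\sup_\Lambda\|X_\Lambda-Y_\Lambda\|_\beta<\infty$.

A *quasi-local unbroken supersymmetry* consists of finitely many odd Hermitian quasi-local charges $G^j$ and real numbers $\eta_j$ with

$$[H-\tilde H,G^j_\Lambda]\simeq0,\qquad\sum_j\eta_j(G^j_\Lambda)^2\simeq H_\Lambda-\tilde H_\Lambda,\qquad\sup_\Lambda\|G^j_\Lambda\Omega\|<\infty. \tag{14}$$

The charges may depend on $\beta$. The algebra (9) is of this form, with $G^1=Q+Q^\dagger$, $G^2=q+q^\dagger$ and $\eta_1=-\eta_2=1$.

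## IV. Supersymmetry at finite temperature

We proceed in three ways. The first two apply (11), to the physical supercharge as a whole and then piece by piece. The third starts from an arbitrary solution of (14).

*Method 1*

Consider any supersymmetric quantum system, not necessarily a chain, with $S^2=0$, $H=\{S,S^\dagger\}$ and $\mathrm{Tr}\,e^{-\beta H}<\infty$. The doubled space is a direct sum of finite-dimensional joint eigenspaces of $H$ and $\tilde H$. Each is invariant under $S,\tilde S$ and their adjoints. On each of them we apply Section III with the single operator $\sigma=S$:

$$Q=S\,\phi(H,\tilde H),\qquad q=\tilde S\,\phi(\tilde H,H). \tag{15}$$

Every thermal vacuum lies in the subspace $H=\tilde H$, where these operators vanish. We have obtained the following.

**Result 1.** *For an arbitrary interaction, the operators (15) satisfy (9) and are unbroken at every temperature at which the partition function is finite. They do not depend on the temperature, and $Q$ equals the physical supercharge $S$ on states with $\tilde H=0$.*

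Since (15) contains the total energy, it gives no density for an infinite system.

*Method 2*

Let $S=\sum_xs_x$ and $H=\{S,S^\dagger\}$. Here the $s_x\in\mathcal A_{[x,x+1]}$ are translates of an odd operator, and $\{s_x,s_y\}=0$ for all $x,y$. We say that the chain *has walls* if there are translates $w_x\in\mathcal A_{[x,x+1]}$ of a non-zero even projection such that, for all $x,y$,

$$[w_x,w_y]=[w_x,s_y]=0,\qquad w_xs_x=0. \tag{16}$$

The bond $(x,x+1)$ is a wall when $w_x=1$.

The Nicolai model is of this kind. Let site $x$ contain the modes $c_{2x-1},c_{2x}$, write $n_j=c_j^\dagger c_j$, and take

$$s_x=c_{2x+1}c_{2x}^\dagger c_{2x-1},\qquad w_x=n_{2x}n_{2x+1}n_{2x+2}. \tag{17}$$

Since $n_jc_j=c_j^\dagger n_j=0$, the products of $w_x$ with $s_x$ and $s_{x+1}$ vanish in both orders. The other $s_y$ contain none of its modes. These projections are built from the local constants of motion found by Moriya (2016) and Katsura et al. (2017). Such blockades are familiar from Hilbert space fragmentation (Moudgalya et al. (2021)).

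A second example is the chain of Fendley, Schoutens and de Boer (2003), taken on the full Fock space. There $s_x=d_{2x}+d_{2x+1}$ with $d_j=(1-n_{j-1})c_j^\dagger(1-n_{j+1})$, and $w_x=n_{2x}n_{2x+1}$. Moreover, any chain with $\{s_x,s_y\}=0$ acquires walls by dilution. One adds a spin with a projection $w_x$ at each site and replaces $s_x$ by $(1-w_x)s_x$.

Long stretches without a wall are rare. If $X\ge0$ is even and supported outside $[x,x+1]$, then (3) gives $\omega(Xw_x)\ge c\,\omega(X)$. Hence $\omega(X(1-w_x))\le(1-c)\omega(X)$. Iterating over every second bond, we find

$$\omega\Big(\prod_{x=1}^n(1-w_x)\Big)\le Ce^{-cn}. \tag{18}$$

For $l<m$ and $I=[l-1,m+1]$, define

$$p(I)=w_{l-1}w_m\prod_{x=l}^{m-1}(1-w_x),\qquad\sigma(I)=p(I)\sum_{x=l}^{m-1}s_x, \tag{19}$$

and put $\sigma(I)=0$ for shorter intervals. The projection $p(I)$ says that $[l,m]$ is a cluster between consecutive walls.

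If two different clusters share a site, a wall of one is an interior bond of the other, so their projections are orthogonal. If they share no site, their sums of $s_x$ anticommute with each other and with each other's adjoints. The $\sigma(I)$ therefore satisfy (10), with energies $e(I)$.

On the range of $p(I)$, each $s_x$ absent from (19) either vanishes or acts outside $[l,m]$. Hence, for $\Lambda\supset I$, the operator $\sigma(I)$ anticommutes with $S_\Lambda-\sigma(I)$ and with its adjoint. It is thus a constant of motion.

Define $Q(I)$ and $q(I)$ by (11). They have norm at most $C|I|$ and contain the commuting factors $p(I)$ and $\tilde p(I)$ respectively. By (18) they satisfy (13).

It remains to identify the Hamiltonian. Consider

$$R_\Lambda=\{S_\Lambda,S_\Lambda^\dagger\}-\sum_{I\subset\Lambda}e(I). \tag{20}$$

In a joint eigenspace of the $w_x$, this is the Hamiltonian of the bonds before the first wall in $\Lambda$ and after the last one, or of all bonds if there is no wall. Its norm there is at most $C$ times the number of these bonds. By (18), $\|R_\Lambda\Omega\|\le C$. Thus $H_\Lambda\simeq\sum_{I\subset\Lambda}e(I)$, and (14) follows from Section III.

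The charges also exist as operators in infinite volume. Let $A$ be local. If $I$ misses its support, then $Q(I)A\Omega=0$. Otherwise (4) gives

$$\|Q(I)A\Omega\|\le C|I|\,\|A'\|\,\omega(p(I))^{1/2}.$$

Hence $Q_\Lambda A\Omega$ converges as $\Lambda=[-n,n]$ grows. The other three generators are treated in the same way.

Next, $\sum(e(I)-\tilde e(I))A\Omega=[\sum e(I),A]\Omega$. This tends to $\hat HA\Omega$ provided $[R_\Lambda,A]\Omega\to0$. Let $\pi$ project onto the configurations having a wall in $\Lambda$ strictly on each side of the support of $A$. Both $\pi$ and $\pi R_\Lambda$ commute with $A$, so

$$\|[R_\Lambda,A]\Omega\|\le CL\,\|(1-\pi)\Omega\|\le CLe^{-cL}.$$

We conclude as follows.

**Result 2.** *Every chain with walls, in particular the Nicolai model, has a quasi-local unbroken supersymmetry at every positive temperature. The densities do not depend on the temperature. The four generators converge on the dense set of vectors $A\Omega$, annihilate $\Omega$, and satisfy (9) there as quadratic forms.*

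The physical supercharge remains broken, since $\|(S_\Lambda+S_\Lambda^\dagger)\Omega\|^2$ is the thermal energy in $\Lambda$. There is no conflict with Buchholz and Ojima (1997).

*Method 3*

Now let $H$ be any Hamiltonian of Section II, and assume only (14). We examine the mean square of the heat that has left $\Lambda$ after a time $t$,

$$F(L,t)=\omega\big((\alpha_t(H_\Lambda)-H_\Lambda)^2\big). \tag{21}$$

The part of a supercharge that mixes the two copies will turn out to consist of undamped excitations. The behaviour of $F$ depends on whether they move.

*(i) Local subspaces.* Let $P_\perp$ project onto $\Omega^\perp$, and let $P_I$ project onto $\mathcal H_I=P_\perp\mathcal A_I\Omega$. By (2) and (3),

$$\|P_IP_{I'}\|\le\min\big(1,\ e^{C(|I|+|I'|)-c|x_I-x_{I'}|}\big).$$

Since $\min(1,u)\le u^\theta$ for $0<\theta<1$, for every $b>0$ there is $\kappa>0$ with

$$\|P_IP_{I'}\|\le e^{b(|I|+|I'|)/2-\kappa|x_I-x_{I'}|}. \tag{22}$$

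Form the external direct sum $\mathcal K=\bigoplus_I\mathcal H_I$. Using $x_I$ as coordinate, identify it with $\ell^2(\mathbb Z,\mathcal K_0)$, where $\mathcal K_0=\bigoplus_{x_I=0}\mathcal H_I$. Define $T:\mathcal K\to\mathcal H$ by

$$T(\psi_I)=\sum_Ie^{-b|I|}\psi_I.$$

By (22), $T^\dagger T$ is a convolution with exponentially decaying kernel. The values of the kernel are norm-convergent sums of finite-rank operators. Hence $T$ is bounded, and the Fourier transform of $T^\dagger T$ is a compact operator depending analytically on the momentum $k$. Also, $T$ intertwines the shift with $U$ and has dense range in $\Omega^\perp$. So $U=e^{ik}$ has absolutely continuous spectrum on $\Omega^\perp$.

Call a vector $\psi$ *localized* if its distance from $\mathcal A_{[-m,m]}\Omega$ decays exponentially in $m$. Then $P_\perp\psi$ is a sum of exponentially small vectors $\psi_m\in\mathcal H_{[-m,m]}$. The boundedness of $T$, for $b$ small enough, gives

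$$\Big\|P_\perp\sum_{|x|\le n}U^x\psi\Big\|\le C\sqrt n\qquad(n\ge1). \tag{23}$$

If $B$ is local and $\psi$ is localized, then $B^\dagger\psi$ is clearly localized. So is $B'^\dagger\psi$. Indeed, the approximants $A_m\Omega$ of $\psi$ have $\|A_m\|\le Ce^{Cm}$ by (3), and $B'^\dagger A_m\Omega=A_m\alpha_{i\beta}(B^\dagger)\Omega$. By (a), replacing the last operator by an element of $\mathcal A_{[-m,m]}$ causes an exponentially small error.

*(ii) The mixing operator.* Let $G$ be one of the $G^j$. Write

$$G(I)=G^{\rm l}(I)+G^{\rm r}(I)+G^{\rm mix}(I),$$

where $G^{\rm l}$ is the thermal average of $G$ over the tilde copy and $G^{\rm r}$ is its average over the non-tilde copy. All three are odd Hermitian quasi-local charges.

By (6), $M(I)=G^{\rm mix}(I)\Xi$ is an odd operator on $\mathcal H$. It satisfies

$$M(I)=P_\perp\big(G(I)\Xi\big)P_\perp=P_IM(I)P_I,\qquad\|M(I)\|\le Ce^{-a|I|}.$$

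Choose $b=a/4$. Then $M_\Lambda$ is $T$ times a block-diagonal operator times $T^\dagger$, the blocks being $e^{2b|I|}M(I)$ for $I\subset\Lambda$. As $\Lambda\uparrow\mathbb Z$, it converges strongly, with bounded norms, to an operator $M$ commuting with $U$.

Put $K_\Lambda=H_\Lambda-H_\Lambda'$, so that $K_\Lambda A\Omega=[H_\Lambda,A]\Omega$. By (4), the operators $\hat HP_I$ and $P_\perp K_\Lambda P_I$ have norm at most $C|I|$. Their ranges lie in the subspace belonging to $I$ enlarged by $r$ on both sides. Labelling blocks by the enlarged intervals, we obtain

$$M=TDT^\dagger,\qquad\hat HM=TD^\infty T^\dagger,\qquad P_\perp K_\Lambda M=TD^\Lambda T^\dagger. \tag{24}$$

All three middle operators are block diagonal, with blocks of norm at most $Ce^{-b|I|}$. The block of $D^\Lambda$ equals that of $D^\infty$ if $I\subset\Lambda$, and vanishes if $I\cap\Lambda=\emptyset$.

In the same way $[\hat H,M_\Lambda]$ converges strongly, with bounded norms, to an operator on $\Omega^\perp$ commuting with $U$. Now

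$$[\hat H,M_\Lambda]=P_\perp\big([H-\tilde H,G_\Lambda]\Xi\big)P_\perp$$

has bounded Hilbert–Schmidt norm by (14). The limit is therefore compact. It must vanish, because $U$ has no eigenvector in $\Omega^\perp$. Integrating in time, we see that $M$ commutes with $e^{it\hat H}$.

*(iii) Sharp dispersion laws.* The operators $U$, $\hat H$ and $M^\dagger M$ commute. Denote their spectral variables by $e^{ik}$, $\epsilon$ and $\mu$. The bounded normal operator $N=M^\dagger(1+i\hat H)M$ corresponds to $z=\mu(1+i\epsilon)$. By (24),

$$N=TN_1T^\dagger,\qquad N_1=D^\dagger T^\dagger T(D+iD^\infty).$$

Hence $T^\dagger N=\mathcal NT^\dagger$ with $\mathcal N=T^\dagger TN_1$. The Fourier transform $\mathcal N(k)$ is compact and analytic in $k$.

Let $(e^{ik},z)$, with $z\ne0$, belong to the joint spectrum of $U$ and $N$. Take unit vectors $\psi_n$ whose spectral supports shrink to this point. The vectors $T^\dagger\psi_n$ stay bounded away from zero, because $N\psi_n$ does. Their momentum supports shrink to $k$, and $(\mathcal N-z)T^\dagger\psi_n\to0$. So $z$ is an eigenvalue of $\mathcal N(k)$.

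The non-zero eigenvalues of an analytic compact family are locally the roots of a polynomial with analytic coefficients (Kato (1976), Chapter VII, §1.3). Apart from countably many values of $k$, they lie on countably many analytic arcs $z(k)$. The exceptional values of $k$ carry no spectral weight, by absolute continuity. Since $\epsilon=\mathrm{Im}\,z/\mathrm{Re}\,z$ for $\mu>0$, the energy-momentum spectral measure on $(\ker M)^\perp$ is carried by countably many real-analytic arcs $\epsilon=\epsilon(k)$.

*(iv) The case of a non-constant arc.* Suppose that, for some $G^j$, a non-constant arc carries weight. Then so does a compact sub-arc on which $\epsilon\ne0$ and $|\epsilon'|\ge v>0$. Choose $\xi_0\in(\ker M)^\perp$ of definite parity, supported on this sub-arc, with $\|\hat HM\xi_0\|=1$. The vector $M\xi_0$ lies on the same arc and has the opposite parity.

The wave packet leaves the origin. More precisely, $T^\dagger e^{-it\hat H}\xi_0=e^{-it\epsilon(k)}T^\dagger\xi_0$, and the norm of its part with $|x_I|\le vt/2$ tends to zero as $t\to\infty$. For a smooth profile supported inside the momentum interval, one integration by parts bounds each of these $O(t)$ components by $C/t$. The general case follows by density.

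Take $\Lambda=[-n,n]$ or $[-n,n+1]$, and put

$$W(t)=e^{it\hat H}P_\perp K_\Lambda Me^{-it\hat H}.$$

By (24), $\|W(t)\|\le C$. As $L\to\infty$, uniformly for $|x|\le n/2$ and $t\ge4L/v$,

$$\|W(0)U^x\xi_0-U^x\hat HM\xi_0\|\to0,\qquad\|W(t)U^x\xi_0\|\to0. \tag{25}$$

The first limit holds because $T^\dagger U^x\xi_0$ concentrates on the blocks $I\subset\Lambda$. For the second, the blocks of $D^\Lambda$ with $|I|>n$ are exponentially small. The other non-zero blocks have $|x_I-x|\le vt/2$, where the packet has vanishing weight.

Approximate $\xi_0$ by $A\Omega$, and $\hat HM\xi_0$ by $B\Omega\perp\Omega$, with fixed local $A$ and $B$. The vector $\psi=MA\Omega$ is localized, by (22). If the approximations are close enough, (25) gives for large $L$

$$\mathrm{Re}\,\langle U^xB\Omega,\,(W(0)-W(t))U^xA\Omega\rangle\ge\tfrac12.$$

We have $W(0)-W(t)=P_\perp(Z-Z')M$, where

$$Z=H_\Lambda-\alpha_t(H_\Lambda),\qquad Z'=H'_\Lambda-e^{it\hat H}H'_\Lambda e^{-it\hat H}.$$

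Primed operators commute with unprimed ones, and $B\Omega=B'\Omega$. Summation over $|x|\le n/2$ therefore yields

$$cL\le\Big|\Big\langle Z\Omega,\sum_xU^xB'^\dagger\psi\Big\rangle\Big|+\Big|\Big\langle Z'^\dagger\Omega,\sum_xU^xB^\dagger\psi\Big\rangle\Big|.$$

The vectors $Z\Omega$ and $Z'^\dagger\Omega=(1-e^{it\hat H})e^{-\beta\hat H}H_\Lambda\Omega$ are orthogonal to $\Omega$. By (5), their difference has norm at most $C$. Hence (23) gives $cL\le C\sqrt L\,(\|Z\Omega\|+1)$. For large $L$ this means

$$F(L,t)\ge cL\qquad\text{for all }t\ge4L/v. \tag{26}$$

*(v) The case of constant arcs: the supercharge.* Suppose instead that, for every $G^j$, all arcs carrying weight are constant. Let $E$ project onto the closed span of the eigenvectors of $\hat H$. The ranges of $M$ and $M^\dagger$ then lie in $E\mathcal H$.

There are times $t_n\to\infty$ with $e^{it_n\hat H}\to E$ weakly. Indeed, the times at which finitely many eigenphases are all close to $1$ have positive lower density. By Wiener's theorem, each matrix element of the continuous part tends to zero outside a set of density zero. A diagonal choice gives the sequence. On $E\mathcal H$ the convergence is strong. Likewise $V_{t_n}$ converges weakly to the projection $\mathbb EX=EXE$, and strongly on its range.

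We claim that

$$\limsup_n\|\hat\alpha_{t_n}(G^{\rm mix}_\Lambda)-G^{\rm mix}_\Lambda\|_\beta\le C. \tag{27}$$

The map $\tilde\Pi_\Lambda$ fixes $G^{\rm mix}(I)$ if $I\subset\Lambda$, and annihilates it if $I\cap\Lambda=\emptyset$. The remaining intervals cross an end of $\Lambda$, so their contributions are summable uniformly by (8) and (13). Thus, for all $\Lambda'\supset\Lambda$,

$$\|\tilde\Pi_\Lambda G^{\rm mix}_{\Lambda'}-G^{\rm mix}_\Lambda\|_\beta\le C.$$

Let $B_i$ be a basis of $\mathcal A_\Lambda$ with definite parities. By (8), there are vectors $\xi_i$ such that $\Pi_\Lambda B=\sum_i\langle\xi_i,B\Omega\rangle B_i$ for all local $B$. Comparison with (6) shows that

$$\tilde\Pi_\Lambda G^{\rm mix}_{\Lambda'}=\sum_iA_i\tilde B_i,\qquad A_i\Omega=M_{\Lambda'}\xi_i.$$

Evolving only the non-tilde copy and letting $\Lambda'\uparrow\mathbb Z$, we find

$$\|(\alpha_t\otimes1)(G^{\rm mix}_\Lambda)-G^{\rm mix}_\Lambda\|_\beta\le C+\sum_i\|B_i\|\,\|(e^{it\hat H}-1)M\xi_i\|.$$

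The finite sum tends to zero along $t_n$. The same argument with $M^\dagger$ applies to the tilde copy. Each partial evolution is isometric, so (27) follows.

Now we use that the supersymmetry is unbroken. Put

$$X_1=\hat\alpha_t(G^{\rm l}_\Lambda)-G^{\rm l}_\Lambda,\qquad X_2=\hat\alpha_t(G^{\rm r}_\Lambda)-G^{\rm r}_\Lambda.$$

These are odd, Hermitian, and belong to different copies. Hence $(X_1+X_2)^2=X_1^2+X_2^2$, which has the same expectation in $\Xi$ as in $\Omega$. It follows that

$$\|(X_1+X_2)\Xi\|=\|(X_1+X_2)\Omega\|\le2\|G_\Lambda\Omega\|+\|\hat\alpha_t(G^{\rm mix}_\Lambda)-G^{\rm mix}_\Lambda\|_\beta.$$

By (14) and (27), $\limsup_n\|(V_{t_n}-1)G_\Lambda\Xi\|\le C$. Passing to the weak limit, we obtain

$$\|\chi_\Lambda\|\le C,\qquad\text{where }\chi_\Lambda=(1-\mathbb E)G_\Lambda\Xi. \tag{28}$$

This vector is concentrated at the ends of $\Lambda=[0,L-1]$. To show it, let $\mathcal R$ be the closed real span of the vectors $O\Xi$, with $O$ an odd Hermitian local operator of the doubled algebra. It is invariant under $\mathbb U$ and $V_t$. Being weakly closed, it is also invariant under $\mathbb E$. Set

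$$\gamma=(1-\mathbb E)\sum_{x_I=0}G(I)\Xi,\qquad\zeta=(1-\mathbb E)\sum_{I\ni-1,0}G(I)\Xi.$$

Then $\chi_\Lambda=\sum_{x=0}^{L-1}\mathbb U^x\gamma-\mathbb U^L\zeta+o(1)$. By (28) the partial sums are bounded. As in Browder (1958), a weak limit point $\zeta_1\in\mathcal R$ of their Cesàro means satisfies $\gamma=(1-\mathbb U)\zeta_1$. Hence

$$\chi_\Lambda=\zeta_1-\mathbb U^L(\zeta_1+\zeta)+o(1).$$

Given $\delta>0$, approximate these two fixed vectors by local ones. For all large $L$ we obtain an odd Hermitian $O$, the sum of a fixed local operator and a translate of another, such that

$$\|\chi_\Lambda-O\Xi\|\le\delta,\qquad\|\{G_\Lambda,O\}\Xi\|\le C_\delta. \tag{29}$$

In the second bound only intervals meeting the two supports contribute. Each contributes at most $C_\delta\|G(I)\Xi\|$, by (4) applied to both copies.

*(vi) The case of constant arcs: the energy.* Put $g=G_\Lambda\Xi$. As in Buchholz and Ojima (1997), the anticommutation of distant odd terms gives

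$$\|g\|^2\le\sum_{I,I'\subset\Lambda,\ I\cap I'\ne\emptyset}\|G(I)\Xi\|\,\|G(I')\Xi\|\le CL.$$

Let $Y$ be a bounded even operator on $\mathcal H$ that commutes with all non-tilde operators, and put $Y_t=e^{-it\hat H}Ye^{it\hat H}$. Left multiplication by $Y_t$ commutes with the doubled algebra in the representation (6). Therefore

$$\begin{aligned}\langle\Xi,YV_tG_\Lambda^2\Xi\rangle&=\langle g,Y_tg\rangle\\&=\langle V_t\mathbb Eg,YV_t\mathbb Eg\rangle+\langle g,Y_t\chi_\Lambda\rangle+\langle\chi_\Lambda,Y_tg\rangle-\langle\chi_\Lambda,Y_t\chi_\Lambda\rangle.\end{aligned}$$

If $\chi_\Lambda$ is replaced by $O\Xi$, the two middle terms add up to $\langle\Xi,Y_t\{G_\Lambda,O\}\Xi\rangle$. By (28) and (29), the last three terms together are at most $(C\delta\sqrt L+C_\delta)\|Y\|$ in absolute value, uniformly in $t$. Along $t_n$, the first term converges to its value at $t=0$. Since $\delta$ is arbitrary,

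$$|\langle\Xi,Y(1-\mathbb E)G_\Lambda^2\Xi\rangle|\le o(\sqrt L)\,\|Y\|,$$

uniformly in $Y$. We sum over the $G^j$ and use the second relation in (14). With $h=(H_\Lambda-\omega(H_\Lambda))\Omega$ we have $(H_\Lambda-\tilde H_\Lambda)\Xi=|h\rangle\langle\Omega|-|\Omega\rangle\langle h|$. Consequently

$$|\langle\Omega,Y(1-E)h\rangle|\le o(\sqrt L)\,\|Y\|. \tag{30}$$

For $Y$ take the operator $\tilde H_\Lambda-\omega(H_\Lambda)$ on $\mathcal H$, with its eigenvalues of modulus above $\lambda\sqrt L$ replaced by zero. By (1) and (5), $\|h\|\le C\sqrt L$ and $\|h-Y\Omega\|\le C+C\sqrt L/\lambda$. Thus (30) gives

$$\|(1-E)h\|^2=\langle h,(1-E)h\rangle\le\lambda\,o(L)+C\sqrt L+CL/\lambda.$$

Letting first $L$ and then $\lambda$ tend to infinity, we obtain

$$\lim_nF(L,t_n)=2\|(1-E)h\|^2=o(L). \tag{31}$$

The conclusions (26) and (31) exclude each other, and we have proved the following.

**Result 3.** *Let a translation-invariant finite-range chain of fermions and spins have a quasi-local unbroken supersymmetry at some positive temperature. Then exactly one of two alternatives holds at that temperature.*

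*(A) The chain is an insulator, in the sense that the energy in a long interval is almost periodic in time, apart from a remainder of variance $o(L)$. In particular, $\liminf_{t\to\infty}F(L,t)=o(L)$.*

*(B) The chain is a ballistic conductor: $F(L,t)\ge cL$ for all large $L$ and all $t\ge CL$. In this case it has undamped bosonic and fermionic excitations with a common non-constant analytic dispersion law.*

Fourier's law means here that $F(L,t)$ is of order $\min(t^{1/2},L)$ for large $t$ and $L$. This violates (A) as $t\to\infty$, and it violates (B) at $t=CL$. The same is true of any anomalous law $\min(t^\nu,L)$ with $0<\nu<1$. *A chain with such heat conduction has no quasi-local unbroken supersymmetry, however the charges mix the two copies and however they depend on the temperature.*

## V. Summary

Unbroken supersymmetry in TFD does not require free fields. Its algebra can be realized for every supersymmetric Hamiltonian with a finite partition function. For the Nicolai model and all other chains with walls, it has a quasi-local density in infinite volume. These chains realize alternative (A), since (20) gives $F(L,t)\le C$. Freely propagating bosons and fermions, as in the original construction, behave as in (B), although bosonic sites lie outside our finite-dimensional setting. Result 3 excludes every behaviour between these two.

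The converse is proved for one dimension and for exponentially localized densities. We do not claim that every insulator has an unbroken supersymmetry, and Fourier's law enters as a hypothesis, not as a proved property of a particular model. It remains open whether (B) can occur with finite-dimensional sites. It would require sharp thermal quasiparticles, which Narnhofer, Requardt and Thirring (1983) showed, under clustering assumptions, to be incapable of scattering.
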